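\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\centerline{\Large\bf Born-Infeld Cosmologies without Symmetry}
\vskip .5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf\large Abstract}
\vskip .2in
The anisotropic $R\times S^2$ cosmologies of Einstein-Born-Infeld theory with a positive cosmological constant are shown to be nonlinearly stable to the future under perturbations with no symmetry. The perturbed spacetimes are future geodesically complete, have a smooth conformal boundary and become locally de Sitter. If the unperturbed universe has a finite age they have nearly the same age, so the initial singularity also persists. The stability theorem extends to any nonlinear electrodynamics with a convex energy density and a regular weak field limit, and to any closed orientable spatial topology. The solutions with such a future are parametrized completely by data at infinity. Each Born-Infeld solution is asymptotic to a unique Einstein-Maxwell solution, and the two metrics agree through seventh order in conformal time.

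\section*{Introduction}
Born-Infeld electrodynamics \cite{BI} softens the field of a point charge, and this changes the causal structure of charged spacetimes. Vollick \cite{Vo} showed that, with a positive cosmological constant, the areal radius of the spherical solution can be a time coordinate over its whole range. The result is a homogeneous universe that starts at a singularity and looks locally isotropic at late times. In this paper the symmetry is removed. The late time behaviour is shown to hold on an open set of Cauchy data, for a large class of Lagrangians (Theorem 1). In Born-Infeld theory the finite age is also stable (Theorem 2). Finally, all solutions with this late time behaviour are constructed from their data at infinity (Theorem 3).

Other homogeneous Born-Infeld cosmologies are given in \cite{GB}, and the horizons of the spherical solutions of causal theories are classified in \cite{RT}. Without symmetry, Speck \cite{Sp} proved the stability of Minkowski space for nonlinear electrodynamics with $\Lambda=0$. For $\Lambda>0$ the closest results are Friedrich's theorems on stability and on data at infinity, in vacuum and for Maxwell and Yang-Mills fields \cite{Fr}; see also \cite{LV,LM}. These rely on a trace-free energy-momentum tensor, which Born-Infeld theory does not have. Scalar fields and fluids are treated in \cite{Ri,Ol,Fr2}, and recent vacuum results are in \cite{Hi,HV}. To my knowledge there is no earlier theorem of either kind for nonlinear electrodynamics with $\Lambda>0$.

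Several tools are borrowed. The expansion at infinity is that of \cite{FG}. The use of both constraints to symmetrize the equations in a geodesic frame comes from \cite{FS}, and the use of a singular term of favourable sign is as in \cite{Ol}. The passage from a formal to a true solution follows the vacuum argument in \cite{Hi}.

\section*{Nonlinear Electrodynamics}
Units are chosen so that $\Lambda=3$ and $G_{\mu\nu}+3g_{\mu\nu}=8\pi T_{\mu\nu}$. The Lagrangian is a function $L(I,J)$ of $I=\frac12(E^2-B^2)$ and $J=E\cdot B$. An observer defines $D=\partial L/\partial E$, $H=-\partial L/\partial B$ and the energy density $\rho=E\cdot D-L$. We regard $\rho$ as a function of $W=(D,B)$, so that $(E,H)=\partial\rho/\partial W$. The momentum density is $D\times B$ and the stress is
\begin{equation}
T_{ij}=(E\cdot D+H\cdot B-\rho)\delta_{ij}-E_iD_j-H_iB_j .
\label{stress}
\end{equation}
The field equations are $dF=0$ and $d{*P}=0$, where $P$ is built from $(D,H)$ as $F$ is from $(E,B)$. They imply $\nabla^\mu T_{\mu\nu}=0$.

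For $\eta<0$ set
\begin{equation}
\hat\rho(\eta,\hat W)=\eta^{-4}\rho(\eta^2\hat W),\qquad A=\frac{\partial^2\hat\rho}{\partial\hat W^2}.
\end{equation}
A point $(\eta,\hat W)$ with $\eta\le0$ will be called {\em admissible} if $\hat\rho$ is smooth near it (up to $\eta=0$) and $A$ is positive definite there. The admissible set is open and rotation invariant. Let $\hat E,\hat H,\hat T_{ij}$ be obtained from $\hat\rho$ as $E,H,T_{ij}$ are from $\rho$.

If $L$ is smooth and $L=I+O(I^2+J^2)$, then
\begin{equation}
\rho=\tfrac12|W|^2+\rho_4(W)+O(|W|^6)
\label{weak}
\end{equation}
with $\rho_4$ quartic, and all points with $\eta^2|\hat W|$ small are admissible. Smoothness at $W=0$ is not essential. In ModMax theory \cite{MM}, $\rho$ is homogeneous of degree two and its Hessian at a nonzero electric field has eigenvalues $e^{\pm\gamma}$, so these fields are admissible.

For Born-Infeld theory
\begin{equation}
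L=\frac{1-w}{a^2},\qquad w=\sqrt{1-2a^2I-\kappa a^4J^2}.
\label{BI}
\end{equation}
Here $\kappa=1$ is the full theory and $\kappa=0$ is the form used in \cite{Vo}. In both cases
\begin{equation}
a^2\rho=\sqrt{1+a^2(D^2+B^2)+a^4\left[D^2B^2-\kappa(D\cdot B)^2\right]}-1 .
\label{BIrho}
\end{equation}
At $B=0$, with $\nu=\sqrt{1+a^2D^2}$, the Hessian has eigenvalues $\nu^{-3}$, $\nu^{-1}$, $\nu$ and $[1+(1-\kappa)a^2D^2]/\nu$. Thus electric fields of any strength are admissible.

\section*{Field Equations without Symmetry}
Let $\Sigma$ be a closed oriented three-manifold or $R\times S^2$. Fix a global frame $Z_\alpha$ and a volume element, both invariant under translations of $x\in R$ in the second case. We use the norms
\begin{equation}
\|u\|_k^2=\sup_y\sum_{|\beta|\le k}\int_\Sigma|Z^\beta u|^2\varphi_y ,
\end{equation}
where $\varphi_y=1$ if $\Sigma$ is closed and $\varphi_y=1/\cosh(x-y)$ otherwise. No decay in $x$ is required, and the usual Sobolev and Moser inequalities \cite{Ta} hold. Smooth fields are understood to have all derivatives bounded on compact time intervals, and metrics to be uniformly positive. Estimates $O(\eta^m)$ include all spatial derivatives.

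In Gaussian coordinates the metric can be written as
\begin{equation}
ds^2=\eta^{-2}\left(-d\eta^2+h\right),\qquad \eta<0 ,
\label{metric}
\end{equation}
where $\tau=-\ln|\eta|$ is proper time. A prime denotes $\partial_\eta$. Let $K=\frac12h'$ have trace $\theta$ and trace-free part $\sigma$. All components refer to an oriented $h$-orthonormal frame $e_i=e_i^\alpha Z_\alpha$, propagated by
\begin{equation}
e_i'=-K_{ij}e_j .
\label{frame}
\end{equation}
The physical second fundamental form has orthonormal components $\delta_{ij}-\eta K_{ij}$, and the physical fields are $W=\eta^2\hat W$. The Raychaudhuri equation, the trace-free spatial Einstein equations and the electromagnetic evolution equations become
\begin{align}
\theta'&=\frac{\theta}{\eta}+b_1,& b_1&=-|K|^2-4\pi\eta^2(\hat\rho+\hat T_{ii}),\label{theta}\\
\sigma'&=\frac{2\sigma}{\eta}+b_2,& (b_2)_{ij}&=-\theta\sigma_{ij}-R_{\langle ij\rangle}+8\pi\eta^2\hat T_{\langle ij\rangle},\label{sigma}
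\end{align}
\begin{equation}
\hat D'={\rm curl}\,\hat H+(K-\theta)\hat D,\qquad \hat B'=-{\rm curl}\,\hat E+(K-\theta)\hat B .
\label{em}
\end{equation}
Curvatures and spatial operators are those of $h$, and angle brackets denote the symmetric trace-free part. The constraints are ${\rm div}\,\hat D={\rm div}\,\hat B=0$ and
\begin{align}
{\cal H}&\equiv R+\theta^2-|K|^2-4\theta/\eta-16\pi\eta^2\hat\rho=0,\label{ham}\\
{\cal M}_i&\equiv\nabla_jK_{ij}-\nabla_i\theta+8\pi\eta^2(\hat D\times\hat B)_i=0.\label{mom}
\end{align}
{\em Cauchy data} at $\eta_0<0$ are smooth fields $(h,K,\hat W)$ that satisfy the constraints, with $(\eta_0,\hat W)$ in a compact admissible set. They are ordinary initial data in rescaled form.

To put the equations in hyperbolic form write
\begin{equation}
[e_i,e_j]=(\epsilon_{ijl}n_{lk}+v_i\delta_{jk}-v_j\delta_{ik})e_k
\end{equation}
with $n$ symmetric, and let $U=(e_i^\alpha,\theta,\sigma,v,n,\hat W)$. The symbol $\simeq$ will mean equality up to functions of $(\eta,U)$ that are smooth on the admissible set, including $\eta=0$. The connection coefficients are
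\[
\Gamma_{ijk}=h(\nabla_ie_j,e_k)=v_k\delta_{ij}-v_j\delta_{ik}-\epsilon_{jkl}\left(n_{li}-\tfrac12\delta_{li}n_{mm}\right).
\]
Symmetrizing $R_{jk}\simeq e_i\Gamma_{jki}-e_j\Gamma_{iki}$ gives
\begin{equation}
R_{ij}\simeq e_{(i}v_{j)}+\delta_{ij}e_kv_k-({\cal C}n)_{ij},\qquad R\simeq4e_kv_k ,
\end{equation}
where $({\cal C}n)_{ij}=\epsilon_{kl(i}e_kn_{j)l}$ is trace-free. By (\ref{frame}), the time derivative of the $e_k$ component of $[e_i,e_j]$ is $\simeq e_jK_{ik}-e_iK_{jk}$. Hence
\[
n'\simeq-{\cal C}\sigma,\qquad 2v_i'\simeq e_j\sigma_{ij}-\tfrac23e_i\theta\simeq{\cal M}_i .
\]
Now add $\frac16{\cal H}$ to $\theta'$ and $-\frac32{\cal M}_i$ to $v_i'$. Every solution then satisfies
\begin{equation}
\begin{aligned}
\theta'&\simeq\frac{\theta}{3\eta}+\tfrac23e_kv_k,&\qquad
\sigma_{ij}'&\simeq\frac{2\sigma_{ij}}{\eta}-e_{\langle i}v_{j\rangle}+({\cal C}n)_{ij},\\
v_i'&\simeq-e_j\sigma_{ij}+\tfrac23e_i\theta,& n_{ij}'&\simeq-({\cal C}\sigma)_{ij}.
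\end{aligned}
\label{grav}
\end{equation}
The principal part is symmetric, because its scalar product with $(\theta,\sigma,v,n)$ is the total derivative
\[
e_k\left(\tfrac23\theta v_k-\sigma_{kj}v_j+\epsilon_{kli}\sigma_{ij}n_{jl}\right).
\]
Equations (\ref{em}) read $\hat W'\simeq S^kA\,e_k\hat W$, where the constant matrices $S^k(E,H)=(\epsilon_{ikl}H_l,-\epsilon_{ikl}E_l)$ are symmetric. Multiplication by $A$ makes them symmetric hyperbolic. Together with (\ref{frame}) we obtain
\begin{equation}
A^0(\eta,U)U'=A^\alpha(\eta,U)Z_\alpha U+\frac1\eta\Pi U+\Phi(\eta,U).
\label{sys}
\end{equation}
The coefficients are smooth up to $\eta=0$ and the $A^\alpha$ are symmetric. The matrix $A^0$ equals $A$ on $\hat W$ and the identity on the other variables. The constant matrix $\Pi$ equals $\frac13$ on $\theta$, $2$ on $\sigma$ and zero elsewhere. The important facts are that $0\le\Pi\le2$ and that the energy-momentum tensor enters without derivatives, so its trace causes no difficulty.

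System (\ref{sys}) will be used only to estimate solutions of the full equations. Local existence comes from the usual wave gauge argument \cite{CB,Sp}, which we recall for later use. Given a reference metric $g_*$, put
\[
\Upsilon_\mu=g_{\mu\nu}g^{\alpha\beta}\left(\Gamma(g)-\Gamma(g_*)\right)^\nu_{\alpha\beta}
\]
and subtract $\nabla_{(\mu}\Upsilon_{\nu)}$ from the Ricci tensor in Einstein's equations. These become wave equations for $g$. With lapse $N$ and shift $N^\alpha$ the electromagnetic equations have principal part $(\partial_\eta-N^\alpha Z_\alpha)\hat W-NS^kAe_k\hat W$, and contain at most first derivatives of $g$. The coupled system is therefore symmetric hyperbolic in $(g,\partial g,\hat W)$, and is locally solvable in our norms \cite{Ka}.

The densities ${\rm div}\,D$ and ${\rm div}\,B$ are transported along the normals and so remain zero. The Bianchi identity then gives $\Box\Upsilon_\mu+R_\mu{}^\nu\Upsilon_\nu=0$. The initial lapse and shift derivatives are chosen to make $\Upsilon=0$, the constraints make its first derivatives vanish, and so $\Upsilon$ stays zero. Passing to Gaussian coordinates, all Cauchy data have a smooth solution of the form (\ref{metric}) for a short time in both directions.

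\section*{Stability}
A solution will be called {\em regular} on $[\eta_0,0]$ if $h$ and $\hat W$ are smooth on this closed interval and $(\eta,\hat W)$ stays in a compact admissible set. Equations (\ref{theta}) and (\ref{sigma}) then give $K=0$ at $\eta=0$. Denote a given regular solution by a bar, and for other Cauchy data at $\eta_0$ set
\[
\varepsilon_k=\|h-\bar h\|_{k+1}+\|K-\bar K\|_k+\|\hat W-\bar{\hat W}\|_k .
\]
Their frame is obtained from $\bar e_i$ by the Gram-Schmidt process. Then $\|U-\bar U\|_k\le C_k\varepsilon_k$ at $\eta_0$, for $k\ge3$ and $\varepsilon_3$ small.

\medskip\noindent{\bf Theorem 1.} {\em Let $\bar U$ be regular on $[\eta_0,0]$. All Cauchy data with $\varepsilon_3$ sufficiently small have a unique solution of the form (\ref{metric}) on $[\eta_0,0)$. It is regular, every causal geodesic is future complete, and
\begin{equation}
\sup_\eta\|U-\bar U\|_k\le C_k\varepsilon_k\qquad(k\ge3).
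\label{stab}
\end{equation}
As $\eta\to0$,
\begin{equation}
\begin{gathered}
h=h_0+\eta^2\left({\rm Ric}_0-\tfrac14R_0h_0\right)+\tfrac23\eta^3Y+O(\eta^4),\\
\hat W=(D_0,B_0)+O(\eta),
\end{gathered}
\label{exp}
\end{equation}
where ${\rm Ric}_0$ and $R_0$ are the curvatures of $h_0$ and, with respect to $h_0$,
\begin{equation}
{\rm tr}\,Y=0,\qquad{\rm div}\,Y=-8\pi D_0\times B_0,\qquad{\rm div}\,D_0={\rm div}\,B_0=0 .
\label{asy}
\end{equation}
The fields $(h_0,Y,D_0,B_0)$ depend continuously on the Cauchy data, in the topology given by all the norms $\|\cdot\|_k$.}

\medskip\noindent{\em Proof.} First consider global existence. Multiply (\ref{sys}) by $(A^0)^{-1}$, which leaves the singular term unchanged, and subtract the equation for $\bar U$. The difference $V=U-\bar U$ obeys
\[
V'=(A^0)^{-1}A^\alpha(\eta,U)Z_\alpha V+\frac1\eta\Pi V+\Psi ,
\]
where $\Psi$ is a smooth function of $\eta$, position and $V$ that vanishes at $V=0$.

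Choose $\delta_0$ so that $\|V\|_3\le\delta_0$ keeps the frame uniformly nondegenerate and the field in a compact admissible set. While this bound holds, $U$ and $ZU$ are bounded. So is $\partial_\eta A^0$, since it involves only $\hat W'$, whose equation has no singular term. Define
\[
{\cal E}_y=\sum_{|\beta|\le k}\int_\Sigma Z^\beta V\cdot A^0Z^\beta V\,\varphi_y ,
\]
so that $\sup_y{\cal E}_y$ is equivalent to $\|V\|_k^2$. Apply $Z^\beta$ to the equation and note that it commutes with $\Pi$. For $k\ge3$ the Moser inequalities bound $Z^\beta\Psi$ and the commutators by $C_k\|V\|_k$. Integrating the symmetric principal part by parts and using $|Z\varphi_y|\le C\varphi_y$ gives
\begin{equation}
\Big|{\cal E}_y'-\frac2\eta\sum_{|\beta|\le k}\int_\Sigma Z^\beta V\cdot\Pi Z^\beta V\,\varphi_y\Big|\le C_k\|V\|_k^2 .
\label{energy}
\end{equation}
Since $\eta<0$ and $\Pi\ge0$, it follows that ${\cal E}_y'\le C_k\|V\|_k^2$. Integrate, take the supremum over $y$ and apply Gronwall's inequality. The interval has finite length, so this gives (\ref{stab}) for as long as $\|V\|_3\le\delta_0$.

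If $\varepsilon_3$ is small, the case $k=3$ gives $\|V\|_3\le\delta_0/2$, so the assumed bound never fails. If the solution ended at some $\eta_1<0$, then (\ref{stab}) and (\ref{sys}) would extend it smoothly to $\eta_1$. Local existence would continue it from there, and the pieces would join smoothly because (\ref{sys}) determines all time derivatives. Thus it exists on $[\eta_0,0)$. Uniqueness follows from the same estimate with $k=0$ for the difference of two solutions.

Next consider regularity at $\eta=0$. Let ${\cal B}^m$ be the functions $u$ with $\partial_\eta^jZ^\beta u$ bounded for $j\le m$ and all $\beta$. We know that $U\in{\cal B}^0$. The terms $b_1,b_2$ are smooth functions of $(\eta,U,ZU)$, and only $\theta$ and $\sigma$ have singular equations. Hence
\begin{equation}
U\in{\cal B}^m\ \text{ and }\ K/\eta\in{\cal B}^m\quad\Longrightarrow\quad U\in{\cal B}^{m+1}.
\label{boot}
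\end{equation}
Integrating $(\sigma/\eta^2)'=b_2/\eta^2$ from $\eta_0$ gives $\sigma=O(\eta)$, and (\ref{ham}) gives $\theta=O(\eta)$. So $U\in{\cal B}^1$. By (\ref{frame}), $e_i=e_i(0)+O(\eta^2)$ and therefore $R_{ij}=R_{ij}(0)+O(\eta^2)$. It follows that $b_1=O(\eta^2)$ and that $r=(b_2+R_{\langle ij\rangle}(0))/\eta^2$ lies in ${\cal B}^0$. Integrating (\ref{theta}) and (\ref{sigma}) now yields
\begin{equation}
\frac\theta\eta=\frac{R_0}4+\int_0^\eta\frac{b_1}{s}\,ds,\qquad
\frac\sigma\eta=R_{\langle ij\rangle}(0)+\eta Y+\eta\int_0^\eta r\,ds .
\label{int}
\end{equation}
The first constant of integration is fixed by (\ref{ham}), and the second defines $Y$.

Suppose that $U\in{\cal B}^m$ with $m\ge1$. If $u\in{\cal B}^m$ is $O(\eta)$, then $u/\eta=\int_0^1u'(s\eta)ds$ is in ${\cal B}^{m-1}$. Thus $b_1/\eta$ and $\eta r$ are in ${\cal B}^{m-1}$. For $m\ge2$ a second division gives $r\in{\cal B}^{m-2}$, so $\int_0^\eta r\,ds\in{\cal B}^{m-1}$ in all cases. Differentiating (\ref{int}) shows that $K/\eta\in{\cal B}^m$, and (\ref{boot}) gives $U\in{\cal B}^{m+1}$. By induction the solution is regular.

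Equation (\ref{exp}) follows from (\ref{int}), and the condition on ${\rm div}\,Y$ is the $\eta^2$ coefficient of (\ref{mom}). The bounds in ${\cal B}^m$ depend only on the bounds for the $\|U\|_k$. By interpolation, convergence in (\ref{stab}) therefore implies convergence in every ${\cal B}^m$. Since any regular solution can serve as $\bar U$, this proves the continuity statement.

Finally, a causal geodesic with affine parameter $\lambda$ and spatial momentum $p_i$ satisfies $d^2\tau/d\lambda^2=-(\delta_{ij}-\eta K_{ij})p_ip_j$, which is nonpositive at late times. So $d\tau/d\lambda$ is bounded. The slices are Cauchy surfaces, hence $\tau\to\infty$ along the geodesic, and so $\lambda\to\infty$. \hfill$\Box$

\medskip
The Gaussian observers see the expansion tensor $\delta_{ij}+O(e^{-2\tau})$ and an energy-momentum tensor of order $e^{-4\tau}$. By the Gauss equation the electric part of the Weyl tensor is
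\[
\eta^2R_{\langle ij\rangle}-\eta\sigma_{ij}+O(\eta^4)=e^{-3\tau}Y_{ij}+O(e^{-4\tau}).
\]
By the Codazzi equation the magnetic part is $O(e^{-3\tau})$. The whole curvature tensor thus approaches that of de Sitter space at the rate $e^{-3\tau}$.

\section*{Perturbed Born-Infeld Cosmologies}
The solutions of \cite{Vo} are
\begin{equation}
ds^2=-\frac{dt^2}{f}+f\,dx^2+t^2d\Omega^2,\qquad f=\frac{2m(t)}t-1,\qquad\frac{dm}{dt}=4\pi t^2\rho+\tfrac32t^2,
\end{equation}
with $B=0$ and $D=Q/t^2$ in the $x$ direction. Suppose that $f>0$ and that the field is admissible for $t_0\le t\le\infty$. With $u=1/t$,
\begin{equation}
u^2f=1-u^2+2Mu^3-8\pi u^3\int_0^u\hat\rho(-s,Q)\,ds
\end{equation}
for a constant $M$. This is smooth and positive for $0\le u\le1/t_0$. Integrating $d\tau=dt/\sqrt f$ gives
\begin{equation}
-\eta=u\exp\int_0^u\left[\frac1{\sqrt{s^2f(1/s)}}-1\right]\frac{ds}s ,
\end{equation}
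so $\eta/u$ is smooth and equals $-1$ at $u=0$. Therefore $h=\eta^2(f\,dx^2+t^2d\Omega^2)$ and $\hat D=Q/(\eta t)^2$ are smooth up to $\eta=0$. The solution is regular, with
\begin{equation}
h_0=dx^2+d\Omega^2,\quad Y=M\,{\rm diag}(-2,1,1),\quad D_0=Q\,\partial_x,\quad B_0=0 .
\label{KS}
\end{equation}

For a theory obeying (\ref{weak}), Theorem 1 therefore applies to the $Q=0$ cosmology from any $t_0>0$, and to the charged solutions when $t_0$ is large. The latter case includes the quartic modification of Maxwell's theory in \cite{Vo}, whose energy density is not convex at early times. In Born-Infeld theory all electric fields are admissible, so {\em every one of the cosmologies is future stable from every time $t_0>0$}, however strong the field is at that time. The same holds from any slice of constant $t$ beyond the cosmological horizon of a Born-Infeld black hole.

Now consider the past. For the Born-Infeld cosmologies
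\begin{equation}
f=\frac{2m_0}t+t^2-1+\frac{8\pi}{a^2t}\int_0^t\left[\sqrt{a^2Q^2+s^4}-s^2\right]ds
\end{equation}
is positive for all $t>0$. Assume that $m_0>0$, or that $m_0=0$ and $|Q|>a/8\pi$. As $t\to0$, either $f\sim2m_0/t$ or $f$ is smooth with a positive limit. In both cases the age and the mean curvature,
\[
{\cal T}(t)=\int_0^t\frac{ds}{\sqrt f},\qquad\Theta(t)=\frac{2\sqrt f}t+\frac1{2\sqrt f}\frac{df}{dt},
\]
satisfy ${\cal T}\to0$ and $\Theta\to\infty$. The only case left out is $m_0=0$, $|Q|=a/8\pi$, where $f=O(t^2)$ and the age is infinite.

\medskip\noindent{\bf Theorem 2.} {\em Fix such a cosmology, a time $t_0>0$ and $\delta>0$. If $\varepsilon_3$ is sufficiently small, the perturbed solution extends in the form (\ref{metric}) for a proper time greater than ${\cal T}(t_0)-\delta$ to the past. In any further solution of the field equations that extends it and has its slices as Cauchy surfaces, every past directed timelike curve from the initial surface has length less than ${\cal T}(t_0)+\delta$.}

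\medskip\noindent{\em Proof.} From (\ref{stress}) and (\ref{BI}), every observer finds
\[
\rho+T_{ii}=2(H\cdot B+L)=\frac{2(w-1+a^2E^2)}{a^2w}.
\]
This is nonnegative if $a^2E^2\ge1$. It is also nonnegative otherwise, because then $w^2\ge(1-a^2E^2)(1+a^2B^2)\ge(1-a^2E^2)^2$. Hence $R_{\mu\nu}\xi^\mu\xi^\nu\ge-3$ for all unit timelike $\xi$.

Choose $t_1<t_0$ with ${\cal T}(t_1)<\delta$ and $\Theta(t_1)>3\coth\delta$. Between $t_1$ and $t_0$ the factor $1/\eta$ is bounded, so (\ref{energy}) can be integrated backwards. For small $\varepsilon_3$ the perturbed solution thus exists back to the corresponding slice $\Sigma_1$, whose mean curvature is uniformly greater than $3\coth\delta$. Timelike curves between the two slices have length at most ${\cal T}(t_0)-{\cal T}(t_1)$.

The rest is Hawking's argument with a cosmological constant \cite{AG}. A point in the past of $\Sigma_1$ is joined to it by a longest geodesic, which is normal to $\Sigma_1$ and has no focal point in its interior. If $s$ is proper time to the past along it, the Raychaudhuri equation gives $d\Theta/ds\ge\Theta^2/3-3$. So $\Theta$ diverges before $s=\delta$, and the geodesic is shorter than $\delta$. \hfill$\Box$

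\section*{Cosmologies from Data at Infinity}
The evolution can also be run backwards from $\eta=0$. Call smooth fields $(h_0,Y,D_0,B_0)$ {\em asymptotic data} if they satisfy (\ref{asy}) and $(0,D_0,B_0)$ lies in a compact admissible set. No smallness is assumed.

\medskip\noindent{\bf Theorem 3.} {\em Any asymptotic data are attained by a regular solution on some interval $[\eta_1,0]$, and this solution is unique. For fixed $\eta_0$, the map from Cauchy data with a regular evolution to their asymptotic data is a homeomorphism between open subsets of the two spaces of data.}

\medskip\noindent{\em Proof.} We first find a formal solution. Insert power series in $\eta$, with $K(0)=0$, into (\ref{frame})--(\ref{em}). The coefficient of $\eta^{m+1}$ appears multiplied by $m$ for $\theta$, by $m-1$ for $\sigma$ and by $m+1$ for the other fields. It is thus determined by lower coefficients, except for the $\eta$ coefficient of $\theta$ and the $\eta^2$ coefficient of $\sigma$. The equations for these two hold identically, because $K(0)=0$ and $e_i'(0)=0$. We set them equal to $R_0/4$ and $Y$.

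By (\ref{em}) the densities $\sqrt h\,{\rm div}\,\hat D$ and $\sqrt h\,{\rm div}\,\hat B$ are constant, and so vanish. The tensor $G_{\mu\nu}+3g_{\mu\nu}-8\pi T_{\mu\nu}$ is then formally conserved. By (\ref{theta}) and (\ref{sigma}), its orthonormal $00$, $0i$ and $ij$ components are $\frac12\eta^2{\cal H}$, $\eta^2{\cal M}_i$ and $-\frac16\eta^2{\cal H}\delta_{ij}$. Conservation reads
\begin{equation}
{\cal H}'=-\tfrac23\theta{\cal H}+2\,{\rm div}\,{\cal M},\qquad
{\cal M}'=\frac{2{\cal M}}\eta-(\theta+K){\cal M}-\tfrac16\nabla{\cal H}.
\end{equation}
The only coefficients left free by these equations are ${\cal H}(0)$ and the $\eta^2$ coefficient of ${\cal M}$. The first vanishes by our choice of $\theta$, and the second by (\ref{asy}). So the constraints hold to all orders.

Next we find a true solution. By Borel's lemma there are smooth $h_*$ and $\hat W_*$ with these series. They solve all the equations up to errors $O(\eta^\infty)$. Let $\hat g_*=-d\eta^2+h_*$ and look for
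\[
g=\eta^{-2}\hat g,\qquad\hat g=\hat g_*+q,\qquad\hat W=\hat W_*+p
\]
in wave gauge relative to $g_*=\eta^{-2}\hat g_*$. The Christoffel symbols of $g$ and $\hat g$ differ by $\eta^{-1}$ times a smooth function of $\hat g$. The reduced Einstein equations therefore have the form
\[
\hat g^{\mu\nu}\nabla^*_\mu\nabla^*_\nu q=\eta^{-2}{\cal N}(q,\eta\nabla^*q,p)+O(\eta^\infty).
\]
Here $\nabla^*$ is the connection of $\hat g_*$, and ${\cal N}$ is smooth (also in $\eta$ and position) with ${\cal N}(0,0,0)=0$. The electromagnetic equations are conformally rescaled as before and have no singular terms. In the variables $V=(q/\eta,\nabla^*q,p/\eta)$ the coupled equations form a symmetric hyperbolic system
\[
\tilde A^0V'=\tilde A^\alpha Z_\alpha V+\eta^{-1}\tilde\Psi+\chi ,
\]
with smooth coefficients, $\tilde\Psi=0$ at $V=0$ and $\chi=O(\eta^\infty)$.

Solve this system towards the past from $V=0$ at times $\eta_j\to0^-$, and put $z=|\eta|$. While $\|V\|_3$ is small, the energy estimate gives
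\[
\|V(z)\|_k^2\le C_k\int_{|\eta_j|}^z\left(s^{-1}\|V\|_k^2+\|\chi\|_k^2\right)ds .
\]
By Gronwall's inequality, for every $m$,
\[
\|V(z)\|_k^2\le C_k\int_0^z(z/s)^{C_k}\|\chi(s)\|_k^2\,ds\le C_{k,m}z^m ,
\]
uniformly in $j$. The case $k=3$ gives an interval of existence that does not shrink with $j$. By the Arzel\`a-Ascoli theorem a subsequence converges to a solution with $V=O(\eta^\infty)$. The equations give the same decay for its time derivatives.

The densities ${\rm div}\,D$ and ${\rm div}\,B$ are transported and tend to zero, so they vanish. Then $\Upsilon$ obeys its homogeneous wave equation, which has the same singular form. Its energy at $\eta$ is at most $C(\eta/\eta_j)^C$ times its energy at $\eta_j$. Since $\Upsilon=O(\eta^\infty)$, letting $j\to\infty$ gives $\Upsilon=0$. The full equations therefore hold.

To restore the form (\ref{metric}), replace $\eta$ by $\eta e^\omega$, where, as in \cite{GL},
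\[
2\hat g^{-1}(d\eta,d\omega)+\eta\,\hat g^{-1}(d\omega,d\omega)=-\frac{1+\hat g^{-1}(d\eta,d\eta)}\eta,\qquad\omega|_{\eta=0}=0 .
\]
This first order problem is noncharacteristic and its right side is $O(\eta^\infty)$. It has a smooth solution $\omega=O(\eta^\infty)$ near $\eta=0$. Transporting the spatial coordinates along the new normals gives (\ref{metric}) without changing the series.

It remains to prove uniqueness and continuity. Let $\bar U$ be regular on $[\eta_0,0]$, and let $U$ be a regular solution near $\eta=0$ with nearby asymptotic data. Choose its frame at $\eta=0$ by Gram-Schmidt from $\bar e_i(0)$. Let ${\cal P}$ be the Taylor polynomial of $U-\bar U$ through order $\eta^2$, and let $|{\cal P}|_k$ be the largest $k$-norm of its coefficients. By the recursion above, $|{\cal P}|_k\to0$ as the asymptotic data approach those of $\bar U$.

Let $\chi$ now denote the error of $\bar U+{\cal P}$ in (\ref{sys}). It is smooth because $\Pi(\bar U+{\cal P})=0$ at $\eta=0$. It is $O(\eta^2)$ because $V=U-\bar U-{\cal P}$ is $O(\eta^3)$, and it vanishes when ${\cal P}=0$. Taylor's theorem therefore gives $\|\chi\|_k\le C_kz^2|{\cal P}|_{k+1}$, with $C_k$ uniform for bounded $|{\cal P}|_{k+1}$.

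The function $V$ satisfies (\ref{energy}) with $C_k\|\chi\|_k^2$ added on the right. Since $\Pi\le2$, the singular term is at most $4{\cal E}_y/z$ in absolute value. Thus, while $\|V\|_3$ is small,
\[
\frac d{dz}\left(z^{-4}{\cal E}_y\right)\le C_k\left(z^{-4}\|V\|_k^2+|{\cal P}|_{k+1}^2\right).
\]
Also $z^{-4}{\cal E}_y\to0$ as $z\to0$. Gronwall's inequality gives
\[
\|V\|_k\le C_kz^2|{\cal P}|_{k+1}.
\]
Equal asymptotic data give ${\cal P}=0$ and $V=0$, which is uniqueness. If $|{\cal P}|_4$ is small, then $\|V\|_3$ stays small and $U$ continues back to $\eta_0$ as in Theorem 1. Its Cauchy data tend to those of $\bar U$ as ${\cal P}\to0$. So the map is injective, its image is open and its inverse is continuous. By Theorem 1 its domain is open and it is continuous. \hfill$\Box$

\medskip
This theorem also supplies the perturbations to which Theorems 1 and 2 apply. For example, in (\ref{KS}) one may add to $D_0$ the curl of an arbitrary small vector field, and add to $Y$ any small transverse traceless tensor. Far from these solutions, in any theory obeying (\ref{weak}), every metric $h_0$ on every closed oriented three-manifold is the conformal boundary of a future stable cosmology. One can take $Y=0$, $B_0=0$ and any divergence-free $D_0$.

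Conditions (\ref{asy}) do not involve $L$. Hence, in a theory obeying (\ref{weak}), each regular solution has a unique Einstein-Maxwell partner near $\eta=0$ with the same asymptotic data. Let $\Delta$ denote their difference. Since $\hat\rho=\frac12|\hat W|^2+\eta^4\rho_4(\hat W)+O(\eta^8)$, the recursion gives $\Delta\hat W=O(\eta^5)$, $\Delta K=O(\eta^7)$ and $\Delta h=O(\eta^8)$. Equation (\ref{ham}) then gives $\Delta\theta=-4\pi\rho_4(D_0,B_0)\eta^7+O(\eta^8)$. For Born-Infeld theory, expanding (\ref{BIrho}) and integrating $\theta=(\ln\sqrt h)'$ yields
\begin{equation}
\Delta\ln\sqrt h=\frac{\pi a^2}{16}\left[(D_0^2-B_0^2)^2+4\kappa(D_0\cdot B_0)^2\right]\eta^8+O(\eta^9).
\end{equation}
The order $\eta^8$ is therefore sharp.

\section*{Conclusion}
The late time isotropy of the anisotropic Born-Infeld cosmologies does not depend on their symmetry, and neither does their finite age. Both hold on open sets of Cauchy data. For any nonlinear electrodynamics with admissible fields, the solutions with a smooth de Sitter-like future form an open set. They are parametrized by a metric, a trace-free tensor and two divergence-free vector fields at infinity, subject to (\ref{asy}). Theorem 2 establishes the initial singularity only in the sense of past timelike incompleteness. The behaviour of the curvature near that singularity, in the absence of symmetry, is not determined here.

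\end{document}
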